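\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\hb}{\hat{\mathfrak{b}}}
\newcommand{\ww}{\mathfrak{w}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\bel}{\boldsymbol{\ell}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}

\title{An elementary proof of the convergence of form factor expansions\\
in the 1+1 dimensional quantum Sinh-Gordon model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

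\begin{abstract}
We give a short proof of Kozlowski's theorem on the convergence of the form factor series for space-like
two-point functions of the Sinh-Gordon model, with the same hypotheses and the same constant in the decay
rate. The integrand is bounded pointwise by means of Plancherel's formula and one integration by parts.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The physical background}

In a massive integrable quantum field theory, the bootstrap program \cite{KW,Sm} describes a local operator
through its form factors, which are its matrix elements between the vacuum and the asymptotic states. The
Sinh-Gordon model has a single species of particles and is the basic example. Its form factors were studied by
Fring, Mussardo and Simonetti \cite{FMS}. The representation used below goes back to Brazhnikov and
Lukyanov \cite{BL} and to Babujian and Karowski \cite{BK}. Summing over intermediate states expresses a
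two-point function as a series whose $N^{\rm th}$ term is an $N$-fold integral, and the construction makes sense
only if this series converges.

\subsection{The convergence problem}

The integrand contains of the order of $N^2$ two-body factors. Bounding them one at a time costs $\ee^{CN^2}$,
which the factor $1/N!$ cannot compensate. Kozlowski \cite{Ko} overcame this difficulty for space-like
separations. He first reduces the question to a minimisation problem over probability measures. He then
constructs the minimiser by inverting a truncated Wiener--Hopf operator, which requires the non-linear steepest
descent analysis of a $2\times2$ Riemann--Hilbert problem. Finally, he checks the variational inequalities and
expands the minimum at large $N$. The review \cite{KoICM} follows the same route, and the later works
\cite{KS1,KS2} quote the result. We are not aware of any other proof.

\subsection{The main result}

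Fix $\bb\in\,]0;1/2[$ and set $\hb=1/2-\bb$. For a vector $\bbe\in\R^N$ we write $\beta_{jm}=\beta_j-\beta_m$, and
likewise for $\bel\in\{0,1\}^N$. The series is $\U(r)=\sum_{N\ge0}\U_N(r)$, $r>0$, with
\begin{equation}\label{defU}
\U_N(r)=\int_{\R^N}\frac{\dd^N\beta}{N!\,(2\pi)^N}\;\prod_{j\ne m}\ee^{\frac12\ww(\beta_{jm})}
\prod_{j=1}^N\ee^{-r\cosh\beta_j}\cdot\K_N^{(1)}(\bbe)\,\K_N^{(2)}(\bbe)\;.
\end{equation}
The two operators enter through measurable functions $p_N^{(1)},p_N^{(2)}$:
\begin{equation}\label{defK}
\K_N^{(n)}(\bbe)=\sum_{\bel\in\{0,1\}^N}\;\prod_{j<m}\Big\{1-\ii\,\frac{\ell_{jm}\sin(2\pi\bb)}{\sinh\beta_{jm}}\Big\}
\cdot p_N^{(n)}(\bbe\,|\,\bel)\;,\qquad n=1,2\;.
\end{equation}
The two-body potential is given, for $x\neq0$, by the improper integral
\begin{equation}\label{defw}
\ww(x)=-4\int_\R\frac{\sinh(\bb y)\sinh(\hb y)\sinh(y/2)\cosh y}{y\,\sinh^2y}\;\ee^{\ii xy/\pi}\,\dd y\;.
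\end{equation}
Throughout the paper,
\[
\kappa=\tfrac34\,\pi^4\,\bb\,\hb\;.
\]

\begin{theorem}\label{main}
Assume that there are constants $C_1,C_2,s>0$, independent of $N$, such that
\begin{equation}\label{hyp}
\big|p_N^{(n)}(\bbe\,|\,\bel)\big|\le C_1^N\prod_{j=1}^N\ee^{C_2|\beta_j|^s}\;,\qquad n=1,2\;.
\end{equation}
Let $r_0>0$. Then $\sum_N\U_N(r)$ converges absolutely and uniformly in $r\ge r_0$. Moreover, there are
constants $A$ and $N_0$ such that, for all $N\ge N_0$ and $r\ge r_0$,
\begin{equation}\label{bound}
|\U_N(r)|\;\le\;A^N\exp\Big[-\frac{\kappa N^2}{(\ln N)^3}\Big]
\;=\;\exp\Big[-\frac{3\pi^4\,\bb\,\hb\,N^2}{4(\ln N)^3}\Big\{1+\mathrm{O}\Big(\frac{(\ln N)^3}{N}\Big)\Big\}\Big]\;.
\end{equation}
\end{theorem}

This contains Theorem 1.1 of \cite{Ko}, in which the remainder is $\mathrm{O}(1/\ln N)$.

The proof runs as follows. Each term of \eqref{defK} gives rise to the Boltzmann weight $\ee^{-H}$ of a gas of
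two species. We attach to a configuration $\bbe$ the smooth density and the total confining energy
\begin{equation}\label{defrho}
\rho(x)=\frac1\pi\sum_{j=1}^N\frac1{\cosh(x-\beta_j)}\;,\qquad T=\sum_{j=1}^N\cosh\beta_j\;.
\end{equation}
With this choice of smoothing, the inequality $\sinh y\ge y$, $y\ge0$, shows that $H$ controls $\int(\rho')^2$ with
the sharp constant. On the other hand, $\rho$ has mass $N$ and, unless $T$ is large, it is small outside of
$[-\ln N;\ln N]$. Its slope is thus at least of order $N/(\ln N)^2$ in the quadratic mean on that interval. This
gives $\int(\rho')^2\gtrsim N^2/(\ln N)^3$ and explains the third power of the logarithm. No minimiser has to be
constructed.

Several ingredients come from earlier work. We take from \cite[Sections 3 and 5]{Ko} the reduction to two
species, the potentials $v_\eta$ of Section \ref{secF}, and the key observation that the interaction is positive in
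Fourier space, so that the difference of the two species can be discarded. Replacing a singular potential by a
smaller bounded one and adding back the self-energies is the classical device of Onsager \cite{On}, see also
Fisher and Ruelle \cite{FR}. The integration by parts in Proposition \ref{propD} is the usual way of showing that
a parabola minimises the Dirichlet integral at fixed mass, and this parabola appears in \cite[Section 9]{Ko} as
the bulk part of the equilibrium density. What is new here is the pointwise comparison of $H$ with the Dirichlet
integral of \eqref{defrho}, which replaces Sections 4--10 of \cite{Ko}. No result of \cite{Ko} is assumed.

\subsection*{Outline of the work}

Section \ref{secF} writes the two-body potentials as Fourier integrals. Section \ref{secH} establishes the two
inequalities just described, and Section \ref{secP} deduces Theorem \ref{main}. Section \ref{secO}, which is not
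needed for the proof, shows that the constant $\kappa$ is optimal under \eqref{hyp}. One classical integral is
evaluated in Appendix \ref{app}.

\section{The two-body potentials in Fourier space}\label{secF}

The exchange $\bb\leftrightarrow\hb$ leaves \eqref{defU}--\eqref{defw} and $\kappa$ unchanged, so we assume from
now on that $\bb\le1/4\le\hb$. We write $\F[f](k)=\int_\R f(x)\ee^{\ii kx}\dd x$ and denote by $\|\cdot\|$ the norm
of $L^2(\R)$. For $0\le\eta\le\bb$, introduce the even, non-negative functions
\begin{equation}
v_\eta(x)=\ln\frac{\sinh^2x+\sin^2(2\pi\bb)}{\sinh^2x+\sin^2(2\pi\eta)}\;,\qquad
B_\eta(k)=\frac{\sinh[\pi(\bb-\eta)k]\,\sinh[\pi(\hb-\eta)k]}{k\,\sinh(\pi k/2)}\;.
\end{equation}
Clearly $v_\eta\le v_0$. When $\eta>0$, $v_\eta$ is bounded and $B_\eta$ decays exponentially.

\begin{lemma}\label{lemF}
For $0\le\eta\le\bb$, one has $v_\eta\in L^1(\R)$,
\begin{equation}\label{FT}
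\F[v_\eta]=4\pi B_\eta\qquad\text{and}\qquad 0\le B_0-B_\eta\le\pi\eta\;.
\end{equation}
Moreover, for $x\ne0$,
\begin{equation}\label{split}
\ww(x)=u(x)-v_0(x)\qquad\text{with}\qquad u(x)=\int_\R\frac{B_0(k)}{\cosh^2(\pi k/2)}\,\ee^{\ii kx}\,\dd k\;.
\end{equation}
\end{lemma}

\begin{proof}
We start from the classical formula, recalled in Appendix \ref{app},
\begin{equation}\label{classical}
\int_\R\frac{\sin\theta\;\ee^{\ii kx}}{\cosh2x-\cos\theta}\,\dd x
=\pi\,\frac{\sinh[(\pi-\theta)k/2]}{\sinh(\pi k/2)}\;,\qquad0<\theta<\pi\;,
\end{equation}
and integrate it over $4\pi\eta<\theta<4\pi\bb$. Fubini's theorem applies, since the modulus of the integrand has
$x$-integral $\pi-\theta$. The left-hand side becomes $\F[v_\eta]$ and the right-hand side becomes $4\pi B_\eta$.
The right-hand side of \eqref{classical} lies in $[0;\pi]$, so its integral $4\pi(B_0-B_\eta)$ over
$0<\theta<4\pi\eta$ lies in $[0;4\pi^2\eta]$. This proves \eqref{FT}.

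Next, set $y=\pi k$ in \eqref{defw}. The duplication formulae for $\sinh$ and $\cosh$ give
\[
\ww(x)=-\int_\R B_0(k)\Big\{2-\frac1{\cosh^2(\pi k/2)}\Big\}\,\ee^{\ii kx}\,\dd k\;.
\]
Since $v_0$ is integrable, and differentiable at $x\neq0$, pointwise Fourier inversion yields
$2\int_{-M}^MB_0(k)\ee^{\ii kx}\dd k\to v_0(x)$ as $M\to+\infty$. This is \eqref{split}.
\end{proof}

Observe that
$\big|1-\ii\,\ell_{jm}\sin(2\pi\bb)/\sinh\beta_{jm}\big|^2=\exp\{\one_{\ell_j\ne\ell_m}v_0(\beta_{jm})\}$.
Hence, whenever the $\beta_j$ are pairwise distinct, \eqref{split} gives
\begin{equation}\label{Boltz}
\prod_{j\ne m}\ee^{\frac12\ww(\beta_{jm})}\cdot
\prod_{j<m}\Big|1-\ii\,\frac{\ell_{jm}\sin(2\pi\bb)}{\sinh\beta_{jm}}\Big|^2=\ee^{-H(\bbe|\bel)}\;,
\end{equation}
where
\begin{equation}
H(\bbe\,|\,\bel)=\sum_{j<m}\Big\{\one_{\ell_j=\ell_m}\,v_0(\beta_{jm})-u(\beta_{jm})\Big\}\;.
\end{equation}

\section{A pointwise lower bound on the energy}\label{secH}

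In this section, $N\ge1$, $\bbe\in\R^N$ has pairwise distinct coordinates, and $\rho$ and $T$ are given by
\eqref{defrho}. As $1/(\pi\cosh x)$ has Fourier transform $1/\cosh(\pi k/2)$, one has $\int_\R\rho=N$ and
\begin{equation}\label{Frho}
\F[\rho](k)=\frac{S(k)}{\cosh(\pi k/2)}\qquad\text{with}\qquad S(k)=\sum_{j=1}^N\ee^{\ii k\beta_j}\;.
\end{equation}

\subsection{Comparison with a Dirichlet integral}

\begin{prop}\label{propH}
For every $\bel\in\{0,1\}^N$,
\begin{equation}
H(\bbe\,|\,\bel)\;\ge\;\frac{2\kappa}3\,\|\rho'\|^2-N\ln(\ee N)\;.
\end{equation}
\end{prop}

\begin{proof}
Take $\eta=\bb/N$. We replace $v_0$ by the smaller function $v_\eta$ and add the diagonal terms. Since $u(0)\ge0$,
\[
H\;\ge\;\frac12\sum_{j,m=1}^N\Big\{\one_{\ell_j=\ell_m}\,v_\eta(\beta_{jm})-u(\beta_{jm})\Big\}-\frac N2\,v_\eta(0)\;.
\]
Here $\frac12v_\eta(0)=\ln[\sin(2\pi N\eta)/\sin(2\pi\eta)]\le\ln N$. Write $S=S_0+S_1$, where $S_i$ collects the
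terms of $S$ with $\ell_j=i$. By \eqref{FT}, $v_\eta(x)=2\int_\R B_\eta(k)\ee^{\ii kx}\dd k$. Using
$2|S_0|^2+2|S_1|^2\ge|S|^2$ and then \eqref{Frho}, we get
\begin{align}
H+N\ln N&\ge\frac12\int_\R\Big\{2B_\eta\big(|S_0|^2+|S_1|^2\big)-\frac{B_0\,|S|^2}{\cosh^2(\pi k/2)}\Big\}\,\dd k
\nonumber\\
&\ge\frac12\int_\R\Big\{\cosh^2(\pi k/2)\,B_\eta-B_0\Big\}\,\big|\F[\rho]\big|^2\,\dd k\;.\label{quad}
\end{align}
We now apply $\sinh y\ge y$, $y\ge0$, to each of the three hyperbolic sines in the second line below:
\begin{align*}
\cosh^2(\pi k/2)\,B_\eta-B_0&=\sinh^2(\pi k/2)\,B_\eta-(B_0-B_\eta)\\
&\ge\frac1k\,\sinh[\pi(\bb-\eta)k]\,\sinh[\pi(\hb-\eta)k]\,\sinh(\pi k/2)-\pi\eta\\
&\ge\frac{\pi^3}2\,(\bb-\eta)(\hb-\eta)\,k^2-\pi\eta
\;\ge\;\frac{\pi^3}2\,\bb\,\hb\,k^2-\pi\eta\Big(1+\frac{\pi^2k^2}4\Big)\;.
\end{align*}
The last step uses $\bb+\hb=1/2$. By Plancherel's formula, the first term of this lower bound contributes
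$\frac{\pi^4}2\bb\hb\,\|\rho'\|^2=\frac{2\kappa}3\|\rho'\|^2$ to \eqref{quad}. Since $|S|\le N$, the contribution of
the second term is at most, in absolute value,
\[
\eta N^2\int_\R\frac{1+y^2}{\cosh^2y}\,\dd y=\Big(2+\frac{\pi^2}6\Big)\,\bb N\le N\;.\qedhere
\]
\end{proof}

\subsection{The Dirichlet integral of a confined density}

\begin{prop}\label{propD}
For every $L>0$,
\begin{equation}
\frac{2L^3}3\,\|\rho'\|^2\;\ge\;N^2-\frac8\pi\,N(L+1)\,\ee^{-L}\,T\;.
\end{equation}
\end{prop}

\begin{proof}
The bound $1/\cosh y\le2\ee^{-y}$ gives $\rho(x)+\rho(-x)\le\frac4\pi T\ee^{-x}$. We integrate by parts on $[-L;L]$
and apply the Cauchy--Schwarz inequality:
\[
N=\int_\R\rho=-\int_{-L}^Lx\,\rho'(x)\,\dd x+L\big\{\rho(L)+\rho(-L)\big\}
+\int_L^{+\infty}\big\{\rho(x)+\rho(-x)\big\}\,\dd x\;\le\;X+Y\;,
\]
where $X=(2L^3/3)^{1/2}\|\rho'\|$ and $Y=\frac4\pi(L+1)\ee^{-L}T$. Therefore $X^2\ge2NX-N^2\ge N^2-2NY$.
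\end{proof}

\section{Convergence of the series}\label{secP}

\begin{proof}[Proof of Theorem \ref{main}]
Each sum \eqref{defK} has $2^N$ terms. Thus \eqref{hyp}, \eqref{Boltz} and Proposition \ref{propH} give, for almost
every $\bbe$,
\[
\prod_{j\ne m}\ee^{\frac12\ww(\beta_{jm})}\cdot\big|\K_N^{(1)}(\bbe)\,\K_N^{(2)}(\bbe)\big|
\;\le\;\big(4\ee\,C_1^2N\big)^N\;\ee^{-\frac{2\kappa}3\|\rho'\|^2}\prod_{j=1}^N\ee^{2C_2|\beta_j|^s}\;.
\]
We insert this in \eqref{defU}, use $N^N\le\ee^NN!$, and spend one half of the confining factor
$\ee^{-rT}\le\ee^{-r_0T}$ on the integration. For all $N\ge1$ and $r\ge r_0$, we obtain
\begin{equation}\label{supbound}
|\U_N(r)|\le A^N\,\sup_{\bbe}\,\exp\Big[-\frac{2\kappa}3\|\rho'\|^2-\frac{r_0}2\,T\Big]\;,\qquad
A=\frac{2\ee^2C_1^2}\pi\int_\R\ee^{2C_2|x|^s-\frac{r_0}2\cosh x}\,\dd x<+\infty\;.
\end{equation}
In particular, every $\U_N$ is well defined and bounded on $[r_0;+\infty[$. By Proposition \ref{propD},
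\begin{equation}\label{general}
|\U_N(r)|\le A^N\exp\Big[-\frac{\kappa N^2}{L^3}\Big]\qquad\text{for any $L>0$ such that}\qquad
\frac{8\kappa}\pi\cdot\frac{N(L+1)\,\ee^{-L}}{L^3}\le\frac{r_0}2\;.
\end{equation}
For $L=\ln N$, the left-hand side of this condition is $\mathrm{O}\big((\ln N)^{-2}\big)$, so the condition holds for
all large $N$. This proves \eqref{bound}. The bound \eqref{bound} is summable and does not depend on $r\ge r_0$,
whence the absolute and uniform convergence.
\end{proof}

\section{Optimality of the decay rate}\label{secO}

A slightly smaller choice of $L$ in \eqref{general} gives the exact rate for the class \eqref{hyp}. The upper
bound below can also be read off from \cite[Sections 9 and 10]{Ko}. The lower bound is an application of Jensen's
inequality.

\begin{prop}
Let $L_N=\ln N-2\ln\ln N$. Under the hypotheses of Theorem \ref{main}, uniformly in $r\ge r_0$,
\begin{equation}\label{sharp}
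|\U_N(r)|\le\exp\Big[-\frac{\kappa N^2}{L_N^3}\Big\{1+\mathrm{O}\Big(\frac1{\ln N}\Big)\Big\}\Big]\;.
\end{equation}
There are functions $p_N^{(1)},p_N^{(2)}$ satisfying \eqref{hyp} for which \eqref{sharp} is an equality at every
fixed $r>0$.
\end{prop}

\begin{proof}
For $L=L_N+\gamma$, the left-hand side of the condition in \eqref{general} tends to $8\kappa\ee^{-\gamma}/\pi$.
Fixing $\gamma$ large enough gives \eqref{sharp}.

For the lower bound, pick $\bel^*\in\{0,1\}^N$ with $\lfloor N/2\rfloor$ entries equal to $1$. Let $p_N^{(1)}$ be
the indicator of $\bel=\bel^*$, and $p_N^{(2)}$ that of $\bel=(1,\dots,1)-\bel^*$. Then $\K_N^{(2)}$ is the complex
conjugate of $\K_N^{(1)}$, so that
\[
N!\,(2\pi)^N\,\U_N(r)=\int_{\R^N}\ee^{-H(\bbe|\bel^*)-rT}\,\dd^N\beta\;.
\]
Set $L=L_N$ and let the $\beta_j$ be independent with density $f(x)=\frac3{4L^3}\max(L^2-x^2,0)$. For large $N$ one
has $f\le1$. By Jensen's inequality, the integral above is then at least $\exp(-\mathbb{E}H-r\,\mathbb{E}T)$.

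At most half of the pairs $j<m$ satisfy $\ell^*_j=\ell^*_m$. Also, $v_0\ge0$, so that
$B_0(k)\le B_0(0)=2\pi\bb\hb$ by \eqref{FT}. Lemma \ref{lemF} and $\tanh^2y\le y^2$ thus give
\[
\mathbb{E}H\le\binom N2\,\mathbb{E}\Big[\big(\tfrac12v_0-u\big)(\beta_{12})\Big]
=\binom N2\int_\R B_0(k)\tanh^2\Big(\frac{\pi k}2\Big)\big|\F[f]\big|^2\,\dd k
\le\frac{N^2}2\,\pi^4\bb\hb\,\|f'\|^2=\frac{\kappa N^2}{L^3}\;.
\]
Finally, $\mathbb{E}T=3N(L\cosh L-\sinh L)/L^3\le3N\ee^L/L^2$. Both this quantity and $\ln[N!\,(2\pi)^N]$ are
$\mathrm{O}\big(N^2/(\ln N)^4\big)$, which completes the proof.
\end{proof}

These particular $p_N^{(n)}$ are not claimed to solve the bootstrap equations. For actual local operators,
cancellations in \eqref{defK} may produce a faster decay.

\section{Conclusion}

The convergence of the space-like two-point series, with the optimal constant for the class \eqref{hyp}, follows
from two pointwise inequalities. The first bounds the energy of a configuration from below by the Dirichlet
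integral of its smoothed density. The second bounds that integral from below in terms of the number of particles
and the confining energy. The convergence of the multi-point series, which is assumed in \cite{KS1}, is not
addressed here.

\appendix

\section{An auxiliary integral}\label{app}

Let $I$ be the left-hand side of \eqref{classical}. Its integrand is multiplied by $\ee^{-\pi k}$ under
$x\mapsto x+\ii\pi$ and decays exponentially as $\mathrm{Re}\,x\to\pm\infty$. In the strip $0<\mathrm{Im}\,x<\pi$, it
has simple poles at $\ii\theta/2$ and $\ii(\pi-\theta/2)$, with respective residues $\ee^{-k\theta/2}/(2\ii)$ and
$-\ee^{-k(\pi-\theta/2)}/(2\ii)$. Hence
\[
\big(1-\ee^{-\pi k}\big)\,I=\pi\big(\ee^{-k\theta/2}-\ee^{-k(\pi-\theta/2)}\big)\;.
\]
This is \eqref{classical} for $k\neq0$, and the case $k=0$ follows by continuity. Taking $\theta=\pi/2$ and rescaling
gives the Fourier transform of $1/\cosh x$ used in \eqref{Frho}.

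\end{document}
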